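# Tractable information structures for team and imperfect-recall equilibrium computation

Claude

*Autonomous unpublished manuscript*

## Abstract

Computing a team max-min equilibrium with correlation (TMECor), or equivalently a mixed Nash equilibrium of a zero-sum game with imperfect recall, is NP-hard. Polynomial algorithms are known under several unrelated conditions on what the team members know, such as triangle-freeness and bounded information complexity. This paper determines where tractability ends. We assign a *width* $w$ to the information structure of a team. It is a weighted treewidth of the information sets reached by a single pure strategy, maximized over strategies. Different strategies may need unrelated tree decompositions. We nevertheless represent all of them by one DAG-form decision problem of size $N^{O(w)}$, in any game with $N$ nodes, timeable or not. Conversely, every structure of width $w>2$ yields, by duplicating actions, games in which every linear description of the team's strategy space has size at least $N^{w/2-o(1)}$. For classes of structures closed under duplicating actions, bounded width is therefore equivalent to having polynomial-size DAGs and to having polynomial-size linear programs. Under the exponential time hypothesis, it is also equivalent to polynomial-time equilibrium computation.

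## 1 Introduction

The strategy space of a player with perfect recall has a description of linear size, the sequence form [19]. Much of the progress on zero-sum extensive-form games rests on this description, because it supports both linear programming and counterfactual regret minimization (CFR) [23]. A team whose members agree on a correlated plan beforehand, but cannot talk during play, has no such description in general. It acts as one player with imperfect recall, and even its best-response problem is NP-hard [14].

Research has therefore looked for conditions under which a small description survives. For two members, one exists if their information sets form a *triangle-free* pattern [8]. For timeable games, the *team belief DAG* (TB-DAG) of Carminati et al. [4] has size at most $N(b+1)^{k+1}$. Here $N$ is the size of the game, $b$ is its branching factor, and $k$ is a parameter called information complexity. Carminati et al. close by asking whether triangle-freeness can be generalized to a larger polynomial class, and whether timeability can be dropped.

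Behind these questions is a more basic one: *which information structures make team games easy?* Known lower bounds exhibit particular hard games and leave the remaining structures unclassified.

The objective of this paper is to answer that question. The starting point is that a member's action decides which of that member's later information sets matter. The graph of all interactions within a team can be dense while each pure strategy activates only a tree-like part of it. We show that these parts govern the complexity.

The contributions are organized as follows. In Section 4 we define the width $w$ and state the classification (Theorem 5). Triangle-free teams have width at most 2, and teams of $p$ members with information complexity $k$ have width at most $pk$. There are also teams of width 2 that are not triangle-free and have exponential TB-DAGs.

In Section 5 we construct the *commitment DAG*, which represents the team's strategy space in size $N^{O(w)}$ and supports CFR. It needs no assumption on timeability, depth, branching factor, or the number of members.

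In Section 6 we prove lower bounds for every information structure. The exponent $O(w)$ is optimal up to a constant factor among all linear programs, unconditionally. Under the exponential time hypothesis (ETH), unbounded width excludes polynomial-time algorithms of any kind.

The classification concerns information structures: the upper bound holds for every game with a given structure, and the lower bounds for some such games. It applies to classes closed under duplicating actions, which is the counterpart of allowing arbitrary domains in constraint satisfaction. The algorithm takes an upper bound on $w$ as input. Appendix C discusses these points.

## 2 Preliminaries

### 2.1 Adversarial team games

We consider a two-team zero-sum extensive-form game with $N$ nodes, terminal nodes $Z$, and utilities $u(z)\in[-1,1]$. Every team member has perfect recall. This covers every imperfect-recall player who is not absentminded, since that player's information sets (*infosets*) can be divided among members, one each if necessary.

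Fix one team, and let $V\neq\emptyset$ be the set of its infosets. A *sequence* is a pair $Ia$, where $a$ is an action at $I\in V$, or the empty sequence $\varnothing$, which all members share. The *parent sequence* $\mathrm{par}(I)$ is the last sequence played by the owner of $I$ before $I$.

We write $I'\preceq I$, and call $I'$ an *ancestor* of $I$, if $I'=I$ or the same member moves at $I'$ on the way to $I$. A *chain* is the set of ancestors of one infoset.

A pure strategy $\pi$ of the team chooses an action $\pi_I$ at each $I\in V$. It *reaches* $I$ if, at every proper ancestor of $I$, it takes the action leading to $I$. The set of reached infosets is $R(\pi)$. The *realization form* $x_\pi\in\{0,1\}^Z$ has $x_\pi[z]=1$ exactly when $\pi$ takes all of the team's actions on the path to $z$.

The team's strategy space is $\mathcal X=\operatorname{conv}\{x_\pi\}$, and that of the other team is $\mathcal Y$. A TMECor is a saddle point of

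$$\max_{x\in\mathcal X}\ \min_{y\in\mathcal Y}\ \sum_{z\in Z}u(z)\,\nu[z]\,x[z]\,y[z],$$

where $\nu[z]$ is Nature's probability of playing to $z$.

### 2.2 Representations of strategy spaces

An *extended formulation* of $\mathcal X$ is a polyhedron with an affine map onto $\mathcal X$. Its size is its number of inequalities.

A *DAG-form decision problem* [4] is a rooted DAG in which observation points and decision points alternate. The root and the sinks are observation points, and each non-root observation point has one parent. Two paths that part at an observation point never meet again.

A pure strategy of the DAG selects one child of each decision point. It *visits* the root, all children of visited observation points, and the selected children of visited decision points. Let $\mathcal Q$ be the convex hull of the indicator vectors of visited observation points. The DAG *represents* $\mathcal X$ if $\mathcal X$ is a linear image of $\mathcal Q$. We use two facts from [4, Section 5].

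- **(F1)** $\mathcal Q$ is the set of nonnegative vectors that equal 1 at the root and conserve flow at each decision point. So a DAG that represents $\mathcal X$ gives an extended formulation of no greater size.
- **(F2)** An iteration of CFR on $\mathcal Q$ takes time linear in the number of edges. Its regret is at most the maximum, over pure strategies, of the sum of the positive local regrets at the visited decision points.

### 2.3 Tree decompositions

A *tree decomposition* of a graph is a tree whose nodes $t$ carry vertex sets $X_t$, called *bags*. The bags containing any given vertex form a nonempty subtree, and every edge lies in a bag. It follows that every clique lies in a bag, and that the bags meeting a connected set form a subtree.

For vertex weights $\theta\ge0$, let $\mathrm{tw}_\theta$ be the minimum, over tree decompositions, of $\max_t\theta(X_t)$. With unit weights this is the treewidth plus one.

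## 3 Related research

The closest work is the TB-DAG [4] and its predecessor based on tree decompositions [22]. These constructions follow the game in time order and enumerate joint prescriptions at each belief. We keep the DAG formalism of [4] but abandon the time order.

A second line starts from the connection relation of von Stengel and Forges [20], for which Farina and Sandholm [8] found triangle-freeness as a sufficient condition. We use the same relation and obtain a condition that is also necessary. Games with A-loss recall [13] or shuffled A-loss recall [10] are solved by rewriting the particular game tree. Such rewriting can be applied before our construction.

Our classification is modeled on those for constraint satisfaction by Grohe [11] and Marx [15, 16]. For a fixed strategy, our width is, up to a factor of two, Marx's *adaptive width* of an associated hypergraph. Those results bound the width of one input hypergraph. Here the input graph may have arbitrarily large width, and the bound concerns exponentially many subgraphs selected by the solution itself.

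Several ingredients are borrowed. States made of a separator and a component go back to Arnborg, Corneil and Proskurowski [2], and they resemble AND/OR search [7]. The use of different decompositions for different solutions appears in [9, 16]. Our counting argument uses heavy paths [18]. The bound for linear programs adapts the method of Chan, Lee, Raghavendra and Steurer [5] to weighted Tseitin systems, whose link to treewidth is known [3]. The ETH bound applies Marx's embedding theorem [16].

## 4 Information structures and their width

### 4.1 Definitions

**Definition 1 (Information structure).** Infosets $I,J\in V$ are *connected*, written $I\sim J$, if some play passes through both. In particular $I\sim I$. The team's *information structure* $\mathcal S$ consists of its infosets, with their owners, actions and parent sequences, and the relation $\sim$.

The structure ignores payoffs, probabilities and the order of different members' moves. By perfect recall, two infosets of one member are connected exactly when one is an ancestor of the other. Moreover,

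$$I\sim J,\quad I'\preceq I,\quad J'\preceq J\quad\Longrightarrow\quad I'\sim J'. \tag{1}$$

**Definition 2 (Width).** Let $G_\pi$ be the graph that $\sim$ induces on $R(\pi)$. A *budget* for $\pi$ is a function $\theta:R(\pi)\to[0,1]$ whose sum over every chain in $R(\pi)$ is at most 1. The *width* of $\mathcal S$ is

$$w(\mathcal S)=\max_\pi\ \max_\theta\ \mathrm{tw}_\theta(G_\pi).$$

A member's choices along a chain multiply the size of the game tree, so together they carry about $\log N$ bits at most. A budget says how these bits are divided among the infosets. Always $w(\mathcal S)\ge1$.

**Definition 3 (Splitting).** To *split* an action is to replace it by two copies, each followed by its own copy of the subtree. The acting member remembers which copy was used, and nobody else observes it. An *expansion* of $\mathcal S$ is a structure obtained by repeated splitting.

In an expansion, the acting member's later infosets are duplicated. Each duplicate is connected to the same infosets of other members as its original. Splitting thus adds payoff-relevant choices without changing who learns what.

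**Lemma 4.** Every expansion of $\mathcal S$ has the same width as $\mathcal S$.

*Proof.* A pure strategy of the expansion reaches at most one copy of each infoset. Forgetting the copies gives a strategy $\pi$ of $\mathcal S$, and every $\pi$ arises this way. The reached copies correspond bijectively to $R(\pi)$, and the bijection preserves $\preceq$ and $\sim$. ∎

### 4.2 The classification

**Theorem 5 (Main theorem).** Let $\mathcal C$ be a class of information structures closed under splitting. The following are equivalent.

1. The structures in $\mathcal C$ have bounded width.
2. In games where the team's structure is in $\mathcal C$, the polytope $\mathcal X$ is represented by a DAG-form decision problem of size $\mathrm{poly}(N)$.
3. In those games, $\mathcal X$ has an extended formulation of size $\mathrm{poly}(N)$.

Assuming ETH, they are also equivalent to the following.

4. A TMECor can be computed in polynomial time in games where each team either has its structure in $\mathcal C$ or never moves.

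The theorem follows from Theorems 11, 13 and 14, which also give the exponents.

### 4.3 Comparison with earlier parameters

**Proposition 6.**

1. A team with one member has width 1.
2. A triangle-free team of two members has width at most 2.
3. In a timeable game of information complexity $k$, a team of $p$ members has width at most $pk$.
4. If $(V,\sim)$ has treewidth $t$, the width is at most $t+1$.

The proof is in Appendix A. The next example has bounded width and escapes all four conditions.

**Example 7.** Fix $n$ orderings of $[n]$ such that any two elements are consecutive in one of them. Member 1 picks one of these orderings, $\tau$. Nature draws $j\in[n-1]$ and $e\in\{0,1\}$. Member 1 sees $j$ and picks a bit. Member 2 sees only $\tau(j+e)$ and picks a bit.

Each $G_\pi$ is a path together with member 1's first infoset. It has a decomposition whose bags are unions of two chains, so the width is at most 2. However, $(V,\sim)$ has a $K_n$ minor, and the team is not triangle-free for $n\ge3$. The TB-DAG has a belief with $2^{n-1}$ prescriptions, although $N=O(n^2)$.

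Now take $n$ copies of this game, on ground sets that overlap in one element between consecutive copies. Let Nature choose the copy and reveal it to member 1. The width is still at most 2, but there are now $n^n$ different graphs $G_\pi$.

## 5 The commitment DAG

We cannot enumerate the graphs $G_\pi$ and decompose each one. Instead, the DAG lets the team choose the next bag together with the actions at that bag. We first show that this works for any sufficiently rich family of bags. We then construct such a family of size $N^{O(w)}$.

### 5.1 Commitments and pieces

A *commitment* $\beta$ assigns actions to an ancestor-closed set $D(\beta)\subseteq V$ and reaches every infoset of that set. The infosets in $D(\beta)$ are *decided*. An infoset is *excluded* if some decided ancestor takes an action leading away from it. All other infosets are *open*.

A *piece* of $\beta$ is a connected component of the open infosets under $\sim$. Its boundary $\partial C$ is the set of infosets outside $C$ that are connected to an infoset of $C$.

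**Lemma 8.** Let $C$ be a piece of $\beta$.

1. Each $J\in\partial C$ is decided, or is excluded by a decided ancestor that lies in $\partial C$.
2. For $I\in C$, let $\mathrm{top}(I)$ be the highest undecided ancestor of $I$. Then $\mathrm{top}(I)\in C$, and every strategy extending $\beta$ reaches $\mathrm{top}(I)$.

*Proof.* An infoset $J\in\partial C$ is not open, since otherwise it would belong to $C$. An ancestor that excludes it is decided, and is connected to $C$ by (1). This proves the first part.

The proper ancestors of $\mathrm{top}(I)$ are decided, and their actions lead toward $I$ because $I$ is open. So $\mathrm{top}(I)$ is open and reached. It is connected to $I$, hence lies in $C$. ∎

### 5.2 Construction

Let $\mathcal B$ be a family of commitments that contains the empty commitment. The DAG $\mathcal D(\mathcal B)$ is defined as follows.

- The decision points are the pairs $(\beta,C)$, where $\beta\in\mathcal B$ and $C$ is a piece of $\beta$.
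- The children of the root are the decision points of the empty commitment.
- The children of $(\beta,C)$ are the *moves* $(\beta,C,\beta')$. Here $\beta'\in\mathcal B$ must extend the restriction of $\beta$ to $\partial C$ and must decide at least one infoset of $C$.
- The children of a move $(\beta,C,\beta')$ are the pairs $(\beta',C')$, where $C'$ is a piece of $\beta'$ that meets $C$.

By Lemma 8(1), each infoset of $\partial C$ has the same status under $\beta'$ as under $\beta$. In particular none is open, so every child piece $C'$ is a proper subset of $C$. The graph is therefore acyclic. Sibling pieces are disjoint, so paths that part at an observation point never meet again.

We repeatedly delete decision points without moves, and moves with a deleted child. We then discard unreachable nodes. The construction *fails* if a child of the root is deleted. Otherwise the result is a DAG-form decision problem with $O(|\mathcal B|^2N^2)$ edges.

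For $z\in Z$, let $Q_z$ be the set of team infosets on the path to $z$. It is an ancestor-closed clique. A move $(\beta,C,\beta')$ *settles* $z$ if $Q_z$ meets $C$ and $\beta'$ decides all of $Q_z$, with the actions on the path to $z$. The root settles those $z$ with $Q_z=\emptyset$. Define the linear map

$$\Phi(q)[z]=\sum_{e\text{ settles }z}q[e].$$

### 5.3 Strategic equivalence

Say that $\mathcal B$ *covers* $\pi$ if $G_\pi$ has a tree decomposition in which the restriction of $\pi$ to each bag belongs to $\mathcal B$.

**Theorem 9.** If the construction does not fail, then $\Phi(\mathcal Q)\subseteq\mathcal X$. If $\mathcal B$ covers every pure strategy, then the construction does not fail and $\Phi(\mathcal Q)=\mathcal X$.

*Proof.* **Every DAG strategy is a team strategy.** Let $q$ be a pure strategy of the DAG. For each visited move $(\beta,C,\beta')$, set $\pi=\beta'$ on $D(\beta')\cap C$. These sets are pairwise disjoint, because later pieces avoid $D(\beta')$ and pieces on different branches are disjoint. Complete $\pi$ arbitrarily.

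We claim that for every visited move,

$$\pi=\beta'\quad\text{on }D(\beta')\cap(C\cup\partial C). \tag{2}$$

On $C$ this is the definition. On $\partial C$, the commitments $\beta'$ and $\beta$ decide the same infosets in the same way. If $\beta$ is empty, there is nothing more to prove. Otherwise $\beta$ was chosen by the preceding move, at a piece $C_0\supset C$. Then $\partial C\subseteq C_0\cup\partial C_0$, and (2) follows by induction from the root.

Fix $z$ with $Q_z\ne\emptyset$. If $Q_z$ meets a piece $C$, then $Q_z\subseteq C\cup\partial C$, since $Q_z$ is a clique. Hence, by (2), $x_\pi[z]=1$ whenever a visited move settles $z$.

Conversely, suppose $x_\pi[z]=1$. A clique meets at most one of a set of sibling pieces. So the visited pieces that meet $Q_z$ lie along one path from the root. Let $(\beta,C,\beta')$ be the visited move at the last of them.

No infoset of $Q_z$ is open under $\beta'$, since it would lie in a child piece. None is excluded: the excluding ancestor would lie in $Q_z$, where by (2) its action is the one leading to $z$. Thus $\beta'$ decides $Q_z$, and by (2) the move settles $z$. No earlier move settles $z$, because each of them leaves part of $Q_z$ open.

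So exactly $x_\pi[z]$ visited moves settle $z$. This gives $\Phi(q)=x_\pi$.

**Every covered strategy is a DAG strategy.** Take a decomposition $(X_t)$ showing that $\mathcal B$ covers $\pi$, and attach an empty bag to it. Write $\beta_t=\pi|_{X_t}$, and let $C$ be a piece of $\beta_t$. Put $C^\circ=\{\mathrm{top}(I):I\in C\}$.

By Lemma 8(2), $C^\circ\subseteq R(\pi)\setminus X_t$. By (1), $C^\circ$ is connected, and every infoset of $\partial C$ is connected to an infoset of $C^\circ$. The bags meeting $C^\circ$ therefore form a subtree that does not contain $t$. Let $t'$ be the node of this subtree nearest to $t$.

Each $J\in X_t\cap\partial C$ shares a bag with an infoset of $C^\circ$. The path from that bag to $t$ passes through $t'$, so $J\in X_{t'}$. Also $X_{t'}$ meets $C$. Hence $(\beta_t,C,\beta_{t'})$ is a move.

By induction on $|C|$, these moves and decision points survive deletion. Selecting them gives a pure DAG strategy $q$ all of whose visited commitments are restrictions of $\pi$. By the first part, $\Phi(q)=x_\pi$. ∎

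### 5.4 Size analysis

A bag of small weight can contain arbitrarily many infosets, so listing all small sets is not enough. The next lemma chooses a budget under which the weight of a bag pays for its description.

**Lemma 10.** Given $w\ge1$, one can list in time $N^{O(w)}$ a family $\mathcal B_w$ of at most $2N^{12w}$ commitments. If $w(\mathcal S)\le w$, this family covers every pure strategy.

*Proof.* Arrange the sequences in a tree rooted at $\varnothing$, in which the parent of $\sigma=Ia$ is $\sigma^-=\mathrm{par}(I)$. Let $s(\sigma)$ be the size of the subtree at $\sigma$, and put $\ell(\sigma)=\lfloor\log_2s(\sigma)\rfloor$. Then $L=\ell(\varnothing)$ satisfies $1\le L\le\log_2N$.

The *cost* of $\sigma\ne\varnothing$ is $c(\sigma)=\ell(\sigma^-)-\ell(\sigma)$. Call $\sigma$ *heavy* if its cost is zero, and *light* otherwise. A sequence has at most one heavy child. So the edges to heavy children divide the tree into vertical paths, which we call *strands*. The top of a strand is $\varnothing$ or a light sequence.

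A light sequence *hangs from* the strand of its parent. Fewer than $2^{c+1}$ sequences of cost $c$ hang from a strand. Indeed, if the strand has level $\ell$, their subtrees are disjoint, each has size at least $2^{\ell-c}$, and together they have size below $2^{\ell+1}$.

**The family.** A *code* is a pair $(M_1,M_2)$ of sets of light sequences, each hanging from a strand whose top is in $M_1\cup\{\varnothing\}$. Its cost is $c(M_1)+c(M_2)$. It *describes* the set consisting of $\varnothing$, the elements of $M_1$, the parents of the elements of $M_2$, and all their ancestors. Let $\mathcal B_w$ consist of the commitments whose set of played sequences is described by a code of cost at most $2Lw$.

We write a code in binary, starting at the root strand. For each element hanging from the current strand, we write:

- one bit announcing an element, and one bit selecting $M_1$ or $M_2$;
- its cost $c$ in unary, and its index among the sequences of that cost in $c+1$ bits;
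- for an element of $M_1$, the encoding of its own strand.

A stop bit ends each strand. An element accounts for at most $2c+4\le6c$ bits, so the total length is at most $12Lw+1$. The encoding is prefix-free. Hence $|\mathcal B_w|\le2N^{12w}$, and we can list the family by decoding all strings of that length.

**A budget for $\pi$.** Identify each $I\in R(\pi)$ with the *played* sequence $I\pi_I$. A played heavy sequence $\sigma$ has $\ell(\sigma)\ge1$, so it has a played child. Following played children, we eventually find a played light sequence whose parent is $\sigma$ or lies below $\sigma$ on the same strand. Let $r(\sigma)$ be the cheapest such sequence, with ties broken by a fixed order.

Put $g(\sigma)=c(r(\sigma))$ for played heavy $\sigma$, and $g=0$ at the tops of strands. Then $g$ is nondecreasing down each strand. Define

$$\omega(\sigma)=\begin{cases}c(\sigma)&\text{if }\sigma\text{ is light},\\ g(\sigma)-g(\sigma^-)&\text{if }\sigma\text{ is heavy}.\end{cases}$$

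Consider the path from $\varnothing$ to a played sequence $\sigma$. Its light sequences have total weight $L-\ell(\sigma)$. On a strand that the path leaves through a light sequence $\rho$, the heavy weights telescope to at most $c(\rho)$, by the minimality in the definition of $r$. On the last strand they telescope to $g(\sigma)\le\ell(\sigma)$.

The total is at most $2L$, so $\omega/(2L)$ is a budget. Since $w(\mathcal S)\le w$, the graph $G_\pi$ has a tree decomposition whose bags satisfy $\omega(X)\le2Lw$.

**Making the bags ancestor-closed.** Remove each infoset from every bag that omits one of its ancestors. The bags still containing $I$ form an intersection of subtrees. If $I\sim J$, including the case $I=J$, the ancestors of $I$ and $J$ form a clique by (1), so some bag retains both. The result is a tree decomposition with ancestor-closed bags and no greater weights.

**Describing the bags.** For each bag $X$ and each heavy $\sigma\in X$, add to $X$ the path from $\sigma$ down to $r(\sigma)^-$. Call the result $\hat X$. All added sequences are played. A sequence is added exactly to the bags containing certain of its ancestors. The subtrees of these ancestors are nested and contain its own subtree, so we still have a tree decomposition.

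Let $M_1$ be the set of light sequences in $X$. Let $M_2$ contain $r(\sigma)$ for each heavy $\sigma$ that is the lowest element of $X$ on its strand. This pair is a code, and telescoping shows that its cost is exactly $\omega(X)$.

It describes $\hat X\cup\{\varnothing\}$. To see this, let $\sigma'$ be a heavy element above such a $\sigma$ on the same strand. If $r(\sigma')^-$ is strictly above $\sigma$, then $\sigma'$ adds nothing to $X$. Otherwise $r(\sigma')=r(\sigma)$.

Hence $\pi|_{\hat X}\in\mathcal B_w$ for every bag, so $\mathcal B_w$ covers $\pi$. ∎

In cases 1–3 of Proposition 6 there is a simpler choice. If every $G_\pi$ has a decomposition whose bags are covered by $\lambda$ chains, we may use the at most $N^\lambda$ commitments that are unions of $\lambda$ chains. The DAG then has $O(N^{2\lambda+2})$ edges.

### 5.5 Regret minimization and exact solution

**Theorem 11.** Suppose we are given $w\geq1$ such that each team has width at most $w$ or never moves.

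1. Each team's strategy space is represented by a DAG with $O(N^{24w+2})$ edges, constructible in time $N^{O(w)}$.
2. An exact TMECor is computable in time $N^{O(w)}$ times a polynomial in the encoding length of the game.
3. After $T$ iterations of CFR on the two DAGs, with multiplicative weights at each decision point, the average profile has equilibrium gap $O\big(N\sqrt{w\log N/T}\big)$.

*Proof.* Part 1 combines Theorem 9 and Lemma 10. For part 2, write both strategy spaces as in (F1) and dualize the inner minimization, which gives one linear program.

For part 3, each move decides a new infoset, so a pure DAG strategy visits at most $N$ decision points. Each of them has at most $|\mathcal B_w|$ moves.

Counterfactual values lie in $[-1,1]$. Indeed, a pure continuation extends to a pure DAG strategy, so it settles distinct terminal nodes $z$ with $x_\pi[z]=1$ for a single $\pi$. These satisfy $\sum_z\nu[z]y[z]\le1$. Each local regret is therefore $O(\sqrt{T\log|\mathcal B_w|})$, and (F2) gives the bound. ∎

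## 6 Lower bounds

### 6.1 The probe game

Every structure $\mathcal S$ occurs in the following game without an opponent, which we call its *probe game*. Nature picks a pair $I\sim J$ uniformly, with $I=J$ allowed. The team then moves at all ancestors of $I$ and $J$, member by member and from top to bottom. If a member takes an action that does not lead to that member's next listed infoset, the game ends.

By (1), the information structure of this game is exactly $\mathcal S$. Dummy moves of Nature make it timeable.

Fix $\pi$ and positive integers $n_I$ for $I\in R(\pi)$. Split each action $\pi_I$ into $n_I$ copies. For $y\in\prod_I[n_I]$, let $x^y$ be the realization form of the strategy that plays copy $y_I$ of $\pi_I$ at every copy of $I$.

**Lemma 12.** The split probe game has the following properties.

1. If $\prod n_I\le n$ over every chain in $R(\pi)$, it has $O(n^2)$ nodes, where the constant depends only on $\mathcal S$.
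2. The vectors $x^y$ are the vertices of a face of $\mathcal X$.
3. For connected $I,J\in R(\pi)$, every function of $(y_I,y_J)$ is a linear function of $x^y$.

*Proof.* Each play involves at most two chains, which gives part 1.

For part 2, impose $x[z]=0$ whenever the path to $z$ uses, at a copy of some $I\in R(\pi)$, an action that is not a copy of $\pi_I$. This defines a face containing every $x^y$. Conversely, take a pure strategy in this face. By induction from the top, it reaches exactly one copy of each $I\in R(\pi)$. The branch $\{I,I\}$ forces it to play a copy of $\pi_I$ there. So its realization form is some $x^y$.

For part 3, $x^y$ reaches exactly one terminal node in the branch $\{I,J\}$, and that node determines $y_I$ and $y_J$. ∎

### 6.2 Linear programs and general algorithms

The proofs of the next two theorems are in Appendix B.

**Theorem 13.** Let $\mathcal S$ be any information structure of width $w>2$. There are timeable games without an opponent, with $N\to\infty$ nodes, whose information structures are expansions of $\mathcal S$ and in which every extended formulation of $\mathcal X$ has size at least $N^{w/2-o(1)}$.

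With Lemma 4 and Theorem 11, this determines the best exponent for expansions of $\mathcal S$ up to an absolute constant. That exponent is $\Theta(w)$, both for DAGs and for arbitrary linear programs.

**Theorem 14.** Assume ETH. There are absolute constants $\gamma>0$ and $w_0$ such that the following holds for every structure $\mathcal S$ of width $w\ge w_0$. No algorithm computes, in time $O(N^{\gamma w^{1/4}})$, the value of all games whose structure is an expansion of $\mathcal S$. This holds even for timeable games with no opponent and payoffs in $\{0,1\}$.

*Proof of Theorem 5.* Statement 1 implies statements 2 and 4 by Theorem 11, and statement 2 implies statement 3 by (F1).

Suppose the width is unbounded on $\mathcal C$, and fix any exponent $\alpha$. Choose $\mathcal S\in\mathcal C$ of sufficiently large width. Its expansions belong to $\mathcal C$. Theorem 13 excludes extended formulations of size $O(N^\alpha)$. Under ETH, Theorem 14 excludes algorithms with running time $O(N^\alpha)$. ∎

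The classification also applies to the polytope $\Xi$ of two-player correlation plans [20]. This is the convex hull of the pure products $x_1[\sigma_1]x_2[\sigma_2]$, indexed by pairs of sequences that are at connected infosets or include $\varnothing$. It depends only on the information structure.

**Corollary 15.** On a class of two-member structures closed under splitting, $\Xi$ has extended formulations of size polynomial in the number of sequences if and only if the width is bounded.

*Proof.* In every game with the given structure, $\mathcal X$ is a linear image of $\Xi$, so Theorem 13 applies to $\Xi$. Conversely, $\Xi$ is a linear image of the polytope $\mathcal X$ of the probe game. That game has size polynomial in the number of sequences, so Theorem 11 applies. ∎

## 7 Conclusion

This paper classified the information structures under which correlated team play is tractable, for all classes closed under splitting. The deciding quantity is the weighted treewidth of what a single strategy reaches. When it is bounded, the commitment DAG gives a polynomial representation on which CFR runs unchanged. When it is unbounded, there is no polynomial linear program and, under ETH, no polynomial algorithm. In particular, general extended formulations make no further classes tractable beyond those handled by DAG-form decision problems.

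Several questions remain open. We do not know how to compute the width efficiently, or how to classify classes that are not closed under splitting. The constant in our exponent is large, and we have not implemented the construction. Since Theorem 9 is sound for every family $\mathcal B$, one practical direction is to grow $\mathcal B$ incrementally, as in column generation.

## Appendix A. Omitted proofs from Section 4

*Proof of Proposition 6.* A bag covered by $\lambda$ chains has weight at most $\lambda$ under every budget. This gives part 4 directly. It also gives part 1, using the chains themselves as bags.

**Part 2.** Triangle-freeness [8] forbids the following: distinct infosets $I_1,I_2$ of one member with a common parent sequence, and distinct $J_1,J_2$ of the other with a common parent sequence, such that $I_1\sim J_1$, $I_1\sim J_2$ and $I_2\sim J_2$.

Fix $\pi$. We decompose $G_\pi$ recursively. A call has a played sequence $\sigma_i$ for each member, initially empty, and a component $C$ of $G_\pi$ minus the infosets on the way to $\sigma_1$ and $\sigma_2$. We maintain that each topmost infoset of $C$ has parent sequence $\sigma_1$ or $\sigma_2$.

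By (1), the topmost infosets induce a connected bipartite graph. It contains no path on four vertices, so it is a star. Its center $I$ is the only topmost infoset of its member in $C$.

Replace that member's sequence by $I\pi_I$, and create a bag containing the infosets along both sequences. Recurse on the components of $C\setminus\{I\}$ and attach their bags below this one. The invariant is preserved, and each bag is a union of two chains.

**Part 3.** Recall the definitions in [4]. Two nodes at the same depth are adjacent if both precede a common team infoset, and *public states* are the resulting components. An infoset $J$ *remembers* $I$ if all paths to $J$ take one fixed action at $I$. The *last infosets* at a node are those on its path that are remembered by no other infoset on the path. At most $k$ last infosets occur over the nodes of a public state.

Parents of adjacent nodes are adjacent or equal, so the public states form a tree. Let $X_P$ contain all team infosets on paths to nodes of $P$. Each infoset lies in one public state, and the bags containing it form a subtree rooted there. Connected infosets share a bag. So these bags form a tree decomposition of $(V,\sim)$.

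Remembering is transitive, so each infoset of $X_P$ equals, or is remembered by, one of the at most $k$ last infosets of $P$. For a fixed last infoset, all these infosets lie on one play, and hence in $p$ chains. So $X_P$ is covered by $pk$ chains. ∎

## Appendix B. Omitted proofs from Section 6

### B.1 Proof of Theorem 13

Choose $\pi$ and $\theta$ attaining the width $w$. We may take $\theta$ rational. Indeed, the optimum is the best of finitely many rational linear programs, one for each way of selecting a bag from every decomposition.

Let $H$ be the subgraph of $G_\pi$ on the vertices of positive weight. Then $\mathrm{tw}_\theta(H)=w$, since the other vertices can be added to all bags. Call a set $S$ *small* if $\theta(S)<w$. Because $w>2$, the two ends of an edge form a small set. All constants below may depend on $\mathcal S$.

**Step 1: a consistent choice of components.** Seymour and Thomas [17] prove the following. If a graph has treewidth at least $j-1$, then one can choose a component $h(X)$ of its complement of $X$, for each vertex set $X$ with $|X|<j$, so that $h(X')\subseteq h(X)$ whenever $X\subseteq X'$.

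Write $\theta(v)=m_v/d$ with integers $m_v$ and $d$. Replace each $v$ by a clique of $m_v$ twins. A decomposition of this graph gives one of $H$, by putting $v$ in the bags that contain all its twins. So the new graph has treewidth at least $dw-1$.

Applying the theorem, we obtain a component $h(S)$ of $H-S$ for every small $S$, with $h(S')\subseteq h(S)$ for $S\subseteq S'$. Replace $H$ by its component $h(\emptyset)$. This component has $m\ge1$ edges, because it contains $h(\{v\})$ for each of its vertices $v$.

**Step 2: a linear functional.** Give the vertices charges in $\mathbb F_2$ with odd sum. Let $\Lambda_v$ be the set of $\mathbb F_2$-labelings of the edges at $v$ whose sum is the charge of $v$, and put $\Lambda=\prod_v\Lambda_v$. For $\xi\in\Lambda$, define

$$f(\xi)=\#\{\text{edges labeled differently by their two ends}\}-1.$$

The total charge is odd, so $0\le f\le m$.

For small $S$, pick $v_0\in h(S)$. Sample uniformly a labeling of all edges that has the correct sum at every vertex except $v_0$. Such labelings exist because $H$ is connected. Let $\mu_S$ be the induced distribution on $\prod_{v\in S}\Lambda_v$.

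This distribution does not depend on $v_0$. Flipping the labels along a path in $h(S)$ moves $v_0$ and changes no edge incident to $S$. For small $S\subseteq S'$, choosing $v_0\in h(S')$ then shows that $\mu_S$ is a marginal of $\mu_{S'}$.

For each $v$, choose a basis of the functions on $\Lambda_v$ that contains the constant 1. Products of these functions form a basis of the functions on $\Lambda$. Define a linear functional $\tilde{\mathbb E}$ on this basis. If the nonconstant factors of a product are indexed by a small set $S$, its value is its mean under $\mu_S$. Otherwise its value is zero.

By consistency of the marginals, $\tilde{\mathbb E}g=\mathbb E_{\mu_S}g$ whenever $g$ depends only on a small set $S$. Therefore

$$\tilde{\mathbb E}f=-1,\qquad \tilde{\mathbb E}g\ge0\ \text{ for all }g\ge0\text{ that depend only on a small set}. \tag{3}$$

Choose $\kappa\ge1$ with $|\tilde{\mathbb E}g|\le\kappa\|g\|_1$ for all $g$, where the norm is taken under the uniform distribution. Put $\varepsilon=1/(4m\kappa)$.

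**Step 3: a factorization.** Use the split probe game with $n_v=\lceil n^{\theta(v)}\rceil$ for $v\in V(H)$, and $n_v=1$ elsewhere. Products along chains are $O(n)$, so Lemma 12 gives $N=O(n^2)$.

A *cell* is a pair $(v,i)$ with $v\in V(H)$ and $i\in[n_v]$. A *table* $t$ assigns an element of $\Lambda_v$ to each cell $(v,i)$. A vector $y$ selects the cells $(v,y_v)$, and we write $t_y\in\Lambda$ for their contents. If $t$ is uniformly random, so is $t_y$.

For fixed $t$, Lemma 12 shows that $f(t_y)$ is an affine function of $x^y$ that is nonnegative on the face spanned by the $x^y$. Suppose $\mathcal X$, and hence this face, has an extended formulation with fewer than $r$ inequalities. As in [21], Farkas' lemma gives nonnegative functions $q_i$ and $\lambda_i$ with

$$f(t_y)=\sum_{i\le r}q_i(t)\,\lambda_i(y).$$

Discard the $q_i$ that vanish identically, and scale the others so that $\mathbb E_tq_i=1$. Averaging over $t$ gives $\sum_i\lambda_i(y)\le m$.

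By Markov's inequality, the event that some $q_i$ exceeds $r/\varepsilon$ has probability at most $\varepsilon$. Let $\bar q_i$ be $q_i$ set to zero on this event. For every $y$,

$$\Big\|f-\sum_i\lambda_i(y)\,\mathbb E[\bar q_i\mid t_y]\Big\|_1\le m\varepsilon. \tag{4}$$

**Step 4: each factor depends on few cells.** We claim that each $i$ has a set $J_i$ of $O(1+\log r)$ cells with the following property. For every $y$, the function $\mathbb E[\bar q_i\mid t_y]$ is within $\varepsilon$, in the norm $\|\cdot\|_1$, of a nonnegative function that depends only on

$$S_i(y)=\{v:(v,y_v)\in J_i\}.$$

If $\mathbb E\bar q_i\le\varepsilon$, take $J_i=\emptyset$ and the zero function. Otherwise $\rho=\bar q_i/\mathbb E\bar q_i$ is a probability density bounded by $r/\varepsilon^2$.

For a set $J$ of cells, let $\Psi(J)$ be the relative entropy of the marginal of $\rho$ on $J$ with respect to the uniform distribution. Then $0\le\Psi(J)\le\ln(r/\varepsilon^2)$. Start with $J=\emptyset$. While adding the cells selected by some $y$ raises $\Psi$ by more than $\varepsilon^2/2$, add them. This stops after $O(1+\log r)$ rounds, and the final set is $J_i$.

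Fix $y$, and let $J'$ consist of $J_i$ and the cells selected by $y$. By the chain rule, $\Psi(J')-\Psi(J_i)$ is the relative entropy between two distributions on $J'$. The first is the marginal of $\rho$. The second is the marginal of $\rho$ on $J_i$ times the uniform distribution on the remaining cells.

By Pinsker's inequality, their densities are within $\varepsilon$. Passing to the cells selected by $y$, and multiplying by $\mathbb E\bar q_i\le1$, proves the claim.

**Step 5: counting.** Suppose some $y$ makes all the sets $S_i(y)$ small. By (4) and Step 4, $f$ is then within $2m\varepsilon$ of a nonnegative combination of nonnegative functions on small sets. By (3), this gives $-1\ge-2m\varepsilon\kappa=-1/2$, a contradiction.

So every $y$ has an index $i$ with $\theta(S_i(y))\ge w$. For fixed $i$ and uniformly random $y$, the probability of this is at most

$$\sum_{S:\,\theta(S)\ge w}\ \prod_{v\in S}\frac{|J_i|}{n_v}\ \le\ O\big((1+\log r)^{|V(H)|}\big)\,n^{-w}.$$

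A union bound over $i$ gives $r\ge n^{w-o(1)}$. Since $N=O(n^2)$, we conclude that $r\ge N^{w/2-o(1)}$. ∎

### B.2 Proof of Theorem 14

The *adaptive width* of a hypergraph is the maximum of $\mathrm{tw}_\mu$ over weights $\mu\geq 0$ that sum to at most 1 on each hyperedge.

An *embedding* of a graph $F$ in a hypergraph assigns a nonempty connected vertex set $\psi(a)$ to each vertex $a$ of $F$. For each edge $aa'$, the sets $\psi(a)$ and $\psi(a')$ must intersect or meet a common hyperedge. Put $d(v)=|\{a:v\in\psi(a)\}|$. The *edge depth* is the maximum of $\sum_{v\in e}d(v)$ over hyperedges $e$.

We use the following result, which combines Theorems 5.1 and 6.1 of Marx [16].

> There is an absolute constant $c$ with the following property. Fix a hypergraph of adaptive width $\alpha\ge c$. Every graph with no isolated vertices and a sufficiently large number $m$ of edges has an embedding of edge depth at most $cm/\alpha^{1/4}$. Such an embedding can be found in time polynomial in $m$.

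Choose $\pi$ and $\theta$ attaining the width $w$ of $\mathcal S$. Form a hypergraph on $R(\pi)$ with one hyperedge for each pair $I\sim J$, consisting of the ancestors of $I$ and $J$. By (1), two vertices share a hyperedge exactly when they are connected. The weights $\theta/2$ sum to at most 1 on each hyperedge, so the adaptive width is at least $w/2$.

Under ETH, there is $\delta>0$ such that 3-colorability of graphs with $m$ edges cannot be decided in time $O(2^{\delta m})$ [12]. Given such a graph $F$, delete its isolated vertices and compute an embedding $\psi$.

In the probe game, split $\pi_I$ into $3^{d(I)}$ copies, one for each coloring of $\{a:I\in\psi(a)\}$. Every chain in $R(\pi)$ is a hyperedge. So by Lemma 12, $N\le2^{c'm/w^{1/4}}$ for large $m$, where $c'$ is an absolute constant.

In a branch $\{I,J\}$ with $I,J\in R(\pi)$, the payoff is 1 if the following three conditions hold, and 0 otherwise:

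- only copies of the actions of $\pi$ were played;
- the colorings chosen at $I$ and $J$ agree on their common vertices;
- their union gives different colors to adjacent vertices of $F$.

All other branches pay 1.

A proper 3-coloring of $F$ gives a strategy of value 1. Conversely, a pure strategy of value 1 has realization form $x^y$ for some $y$. Since $\psi(a)$ is connected, all its infosets give $a$ the same color. For an edge $aa'$, some pair $I\in\psi(a)$ and $J\in\psi(a')$ is connected, so the two colors differ. Hence the value is 1 exactly when $F$ is 3-colorable.

The game is built in time polynomial in $N$ and $m$. Take $\gamma=\delta/c'$ and $w_0$ sufficiently large. An algorithm with running time $O(N^{\gamma w^{1/4}})$ would then decide 3-colorability in time $O(2^{\delta m})$, contradicting ETH. ∎

## Appendix C. Necessity of assumptions

**Closure under splitting.** Theorem 5 is false without this hypothesis. Let two members move once each, with two actions, and let $(V,\sim)$ have treewidth $\Theta(\log N)$. Ordinary dynamic programming solves these games in polynomial time, although their width is unbounded.

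A weaker lower bound needs only one split per action. Take $n_I=2$ in Lemma 12. The face then projects onto the correlation polytope of $G_\pi$, a graph of treewidth at least $w-1$ for a suitable $\pi$. This graph has a $t\times t$ grid minor with $t=w^{\Omega(1)}$ [6], and such a minor forces extended formulations of size $2^{\Omega(t)}$ [1]. So the resulting game already needs $2^{w^{\Omega(1)}}$ inequalities.

**Structures and particular games.** A particular game can be easier than its information structure suggests, for example because its tree can be rewritten as in [10, 13]. Our lower bounds say that no condition on the information structure alone, preserved by splitting, can yield further polynomial classes.

**Knowledge of the width.** If the supplied bound $w$ is too small, the construction either fails or represents a subset of $\mathcal X$, by Theorem 9. The strategies it produces remain legal, but they may be suboptimal.
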